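\documentclass[12pt,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{One-Loop Kernels for Planar Multi-Loop Calculations at All Orders in $\ep$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-numerical multi-loop methods are limited by the number of integrations left after the one-loop technology has been used. We show that a planar diagram with any number of loops and legs, arbitrary masses and arbitrary tensor rank needs only one integration per inner line. In any dimension, the integrand is a one-loop integral with an explicit Cayley matrix. Every coefficient of the $\ep$ expansion is then an integral of the same multiplicity over ordinary one-loop integrals with integer indices in even dimensions. For $L$-loop ladders the $2L-2$ integrations of the branch representation become $L-1$, and planar three-loop diagrams need at most three instead of five.
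\end{abstract}
\maketitle

\section{Introduction}

Parity-violation experiments such as MOLLER~\cite{MOLLER} and P2~\cite{P2} call for two-loop electroweak predictions, and future $e^+e^-$ colliders will require some three-loop ones. The relevant diagrams depend on many masses and are seldom known in closed form. A practical strategy is to perform as many integrations as possible with one-loop methods and to treat the rest numerically. Its cost depends strongly on how many integrations remain.

At one loop, tensor integrals are handled by the Passarino-Veltman reduction~\cite{PV}, or by dimension shifts and recurrence relations~\cite{Dav,Tar,FJT}. Dispersion relations carry these tools to two loops by turning a sub-loop into an effective propagator~\cite{BB,Alek,SF}. Aleksejevs, Barkanova and Davydychev~\cite{ABD} combined the two techniques for sub-loops of arbitrary tensor rank. In their scheme, a planar two-loop diagram whose sub-loop has $j$ external legs becomes an integral of one-loop functions over $j$ Feynman parameters and one dispersive parameter.

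The growth with the number of legs can be avoided. Guillet, Pilon, Shimizu and Zidi~\cite{GPSZ} wrote two-loop integrals as double integrals of generalized one-loop functions. The branch representation of Huang, Huang and Ma~\cite{HHM} (see also~\cite{HMWY}) extends this to $L$ loops. It leaves $N_b-1$ integrations, where $N_b\le 3L-3$ is the number of distinct quadratic parts among the propagators. This means up to two integrations at two loops and five at three loops. It is the best published count that we know of for arbitrary masses and dimension.

There are indications that planar diagrams are simpler. Mellin techniques express conformal integrals with massless propagators through one-loop polygons: the double box is a single integral of a hexagon~\cite{PSV}, and the triple box is a double integral of an octagon~\cite{NPSV}. McLeod and von Hippel~\cite{MvH} gave evidence that the leading singularities of intersecting traintrack diagrams are $(L-1)$-dimensional integrals. Doran, Harder and Vanhove~\cite{DHV} analyzed the Hodge structure of massive planar two-loop graphs by means of birational maps and quadric fibrations. Their work is the closest in spirit to the change of variables used below.

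The present study concerns all diagrams that are planar once their external legs are removed. This class contains every planar diagram and every diagram with at most three loops. Let $E$ be the number of lines that do not lie on the boundary of the outer face. We obtain two results.
\begin{enumerate}
\item For arbitrary masses, propagator powers and dimension $D$, the scalar integral is an $E$-fold integral of a single one-loop integral, Eqs.~(\ref{main}) and (\ref{kernelJ}). Tensor numerators only shift the indices of this kernel.
\item For $D=4-2\ep$, every Laurent coefficient is an $E$-fold integral of a finite combination of one-loop integrals with positive integer indices in even dimensions, Eq.~(\ref{laurent}). This includes divergent diagrams.
\end{enumerate}
Both are derived in the Euclidean region and, with complex masses, in the physical region. For every planar diagram with $L\ge2$, the number of integrations is strictly smaller than in the branch representation.

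The paper is arranged as follows. Section~II contains the derivation of the two results. Section~III gives examples and analytical checks. Section~IV describes how to apply the method and compares it with earlier ones, and Sec.~V concludes. A Jacobian and a convergence estimate are worked out in the appendices.

\section{Methodology}

\subsection{Parametric representation and tensor decomposition}

We remove the external legs and draw the graph in the plane. We may assume that it is non-separable, since the integral factorizes otherwise. The $n$ lines bounding the outer face are called \emph{perimeter lines} and are labelled by $e,f$. The other $E$ lines are called \emph{inner lines} and are labelled by $g$. The label $a$ runs over all lines.

Each bounded face $i=1,\ldots,L$ carries a loop momentum $q_i$. A perimeter line borders one bounded face $i_e$, and an inner line separates two faces $i_g\ne j_g$. The denominators are therefore
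\begin{equation}
P_e=m_e^2-(q_{i_e}+p_e)^2,\qquad
P_g=m_g^2-(q_{i_g}-q_{j_g}+p_g)^2,
\label{den}
\end{equation}
where the $p_a$ are combinations of external momenta. In a planar diagram all legs are attached to the perimeter, and we can take $p_g=0$. The derivation uses only the form~(\ref{den}) and the fact that any two bounded faces can be joined by crossing inner lines.

With the mass scale set to one, we define
\begin{equation}
I[\cN]=\int\prod_{i=1}^L\frac{\dd^Dq_i}{{\rm i}\pi^{D/2}}\;
\frac{\cN(q_1,\ldots,q_L)}{\prod_a P_a^{\nu_a}},\qquad I\equiv I[1],
\end{equation}
where $\cN$ is a polynomial. Introducing Feynman parameters, we write
\[
\sum_a x_aP_a=-\sum_{i,j}A_{ij}\,q_i\cdot q_j-2\sum_iB_i\cdot q_i+\sum_ax_a(m_a^2-p_a^2).
\]
Let $a\in i$ mean that line $a$ borders face $i$, and let $\sigma_{ig}=\delta_{i\,i_g}-\delta_{i\,j_g}$. Then
\begin{equation}
A_{ii}=\sum_{a\in i}x_a,\qquad
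A_{ij}=-\!\!\sum_{g\in i,\;g\in j}\!\!x_g\quad(i\ne j),\qquad
B_i=\sum_{e\in i}x_ep_e+\sum_{g\in i}\sigma_{ig}x_gp_g .
\end{equation}
The matrix $A$ is positive definite when all $x_a>0$. The standard parametric representation~\cite{Smirnov} reads
\begin{equation}
I=\Gamma(\omega)\int\prod_a\frac{\dd x_a\,x_a^{\nu_a-1}}{\Gamma(\nu_a)}\;
\delta\big(1-h(x)\big)\,(\det A)^{-D/2}\,\Phi^{-\omega},
\label{param}
\end{equation}
\begin{equation}
\omega=\sum_a\nu_a-\frac{LD}{2},\qquad
\Phi=\sum_ax_a(m_a^2-p_a^2)+\sum_{i,j}(A^{-1})_{ij}\,B_i\cdot B_j .
\label{Phi}
\end{equation}
Here $h$ is any smooth positive function that is homogeneous of degree one. The Symanzik polynomials are ${\cal U}=\det A$ and ${\cal F}={\cal U}\Phi$.

We consider two kinds of kinematics.
\begin{itemize}
\item[(a)] \emph{Euclidean region.} The coefficients of ${\cal F}$ are non-negative and not all zero. Massless lines and on-shell legs are allowed.
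\item[(b)] \emph{Physical region.} The external momenta are arbitrary real Minkowski vectors, and ${\rm Im}\,m_a^2<0$ for all lines. The imaginary parts may be widths or a small regulator.
\end{itemize}
In case (a) we have $\Phi>0$, and in case (b) we have ${\rm Im}\,\Phi<0$. In both cases $\Phi^{-\omega}$ is taken on the principal branch. In case (b), $|\Phi|$ is bounded above and below by positive multiples of $\sum_ax_a$, so there are only ultraviolet divergences.

For a numerator $\cN$, Gaussian integration replaces $\Gamma(\omega)\Phi^{-\omega}$ in Eq.~(\ref{param}) by
\begin{equation}
\sum_{k\ge0}\frac{\Gamma(\omega-k)}{k!}\,\Phi^{k-\omega}
\Big[\Big(-\frac14\sum_{i,j}(A^{-1})_{ij}\,\partial_{q_i}\!\cdot\partial_{q_j}\Big)^{k}\cN\Big]_{q=-A^{-1}B}.
\label{tensor}
\end{equation}
The bracket is a polynomial in $x$ divided by a power of $\det A$. Hence $I[\cN]$ is a finite sum of scalar integrals of the same graph, with raised indices and with $D$ shifted by even integers~\cite{Dav,Tar}. It is therefore enough to treat scalar integrals with general $\nu_a$ and $D$.

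\subsection{Rescaling of the loop matrix}

One-loop integrals are simple because their polynomial ${\cal F}$ is quadratic. We now find variables in which $\Phi$ becomes a quadratic form in $n$ parameters, one for each perimeter line.

First we make the diagonal entries of $A$ independent variables, by inserting
\begin{equation}
1=\prod_{i=1}^L\int\dd A_{ii}\;\delta\Big(A_{ii}-\sum_{a\in i}x_a\Big).
\label{unity}
\end{equation}
On the support of these delta functions, the variables $(A_{ii},x_g)$ lie in the cone where all $x_g>0$ and $A$ is positive definite. We parametrize this cone by normalizing $A$ to unit diagonal, as one does with a covariance matrix:
\begin{equation}
A_{ij}=\alpha_iR_{ij}\alpha_j,\qquad x_g=\alpha_{i_g}\alpha_{j_g}\,\rho_g,\qquad \alpha_i>0 .
\label{rescale}
\end{equation}
Here $R_{ii}=1$, and for $i\ne j$ the entry $R_{ij}$ is minus the sum of the $\rho_g$ over the lines between faces $i$ and $j$. The $\rho_g$ range over
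\begin{equation}
\cD=\{\rho_g>0:\ R(\rho)\ \mbox{is positive definite}\}.
\end{equation}
This is a bounded convex domain that does not depend on the kinematics. If face $i$ has $E_i$ inner lines, the Jacobian is
\begin{equation}
\prod_i\dd A_{ii}\prod_g\dd x_g=2^L\prod_i\alpha_i^{1+E_i}\;\dd^L\alpha\;\dd^E\rho .
\label{jac}
\end{equation}

Next we rescale each perimeter parameter by a single power of $\alpha$,
\begin{equation}
x_e=\alpha_{i_e}\xi_e,\qquad S_i\equiv\sum_{e\in i}\xi_e ,
\label{xi}
\end{equation}
with $S_i=0$ for a face that has no perimeter line. The delta functions in Eq.~(\ref{unity}) become
\begin{equation}
\delta\Big(A_{ii}-\sum_{a\in i}x_a\Big)=\frac1{\alpha_i}\,\delta\Big(\sum_jR_{ij}\alpha_j-S_i\Big).
\label{delta}
\end{equation}
They impose \emph{linear} equations on the $\alpha_i$. With $G=R^{-1}$, the solution is
\begin{equation}
\alpha_i=\sum_jG_{ij}S_j=\sum_eV_{ie}\,\xi_e,\qquad V_{ie}\equiv G_{i\,i_e}.
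\label{alpha}
\end{equation}

We have to check that this solution is positive. The matrix $1-R$ is symmetric with non-negative entries, so its spectral radius equals its largest eigenvalue. That eigenvalue is smaller than one on $\cD$. Hence $G=\sum_{k\ge0}(1-R)^k$, and every $G_{ij}$ is strictly positive because the inner lines connect all faces.

Thus the solution (\ref{alpha}) is admissible for all $\rho\in\cD$ and all $\xi_e>0$. At fixed $\rho$, the $\alpha_i$ are also bounded above and away from zero on the closed simplex $\sum_e\xi_e=1$. Integrating over the $\alpha_i$, we get
\begin{equation}
\prod_a\frac{\dd x_a}{x_a}\,x_a^{\nu_a}
=\frac{2^L}{\det R}\prod_i\alpha_i^{\sum_{a\in i}\nu_a}
\prod_e\dd\xi_e\,\xi_e^{\nu_e-1}\prod_g\dd\rho_g\,\rho_g^{\nu_g-1},
\label{measure}
\end{equation}
and $\det A=\det R\,\prod_i\alpha_i^2$.

Every term of $B_i$ contains the factor $\alpha_i$. Let $i(g)$ be the face across line $g$ from face $i$. Then
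\begin{equation}
B_i=\alpha_ib_i,\qquad
b_i=\sum_{e\in i}\xi_ep_e+\sum_{g\in i}\sigma_{ig}\,\rho_g\,\alpha_{i(g)}\,p_g ,
\end{equation}
and $b_i$ is linear in $\xi$. Since $(A^{-1})_{ij}=G_{ij}/(\alpha_i\alpha_j)$, all the denominators in Eq.~(\ref{Phi}) cancel:
\begin{eqnarray}
\Phi&=&\sum_e\alpha_{i_e}\xi_e\,(m_e^2-p_e^2)
+\sum_g\rho_g\,\alpha_{i_g}\alpha_{j_g}(m_g^2-p_g^2)
+\sum_{i,j}G_{ij}\,b_i\cdot b_j\nonumber\\
&\equiv&Q(\xi)=\sum_{e,f}Y_{ef}(\rho)\,\xi_e\xi_f .
\label{Q}
\end{eqnarray}
For a planar diagram ($p_g=0$), symmetrizing in $e$ and $f$ gives
\begin{equation}
Y_{ef}=G_{i_ei_f}\,Y^{(0)}_{ef}
+\frac12\sum_g\rho_gm_g^2\,\big(V_{i_ge}V_{j_gf}+V_{j_ge}V_{i_gf}\big),
\label{Y}
\end{equation}
\begin{equation}
Y^{(0)}_{ef}=\tfrac12\big[m_e^2+m_f^2-(p_e-p_f)^2\big].
\end{equation}
The matrix $Y^{(0)}$ is the Cayley matrix of the one-loop polygon formed by the perimeter. The interior of the diagram multiplies it entry by entry with $G$ and adds a mass term.

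Finally, we choose $h=(\sum_e\xi_e)^2$ in Eq.~(\ref{param}). It is homogeneous of degree one in $x$, and $\delta(1-h)=\frac12\delta(1-\sum_e\xi_e)$. This gives our first result:
\begin{equation}
I=2^{L-1}\int_{\cD}\prod_g\frac{\dd\rho_g\,\rho_g^{\nu_g-1}}{\Gamma(\nu_g)}\;
\frac{K(\rho)}{(\det R)^{D/2+1}},
\label{main}
\end{equation}
\begin{equation}
K(\rho)=\Gamma(\omega)\int\prod_e\frac{\dd\xi_e\,\xi_e^{\nu_e-1}}{\Gamma(\nu_e)}\;
\delta\Big(1-\sum_e\xi_e\Big)\prod_{i=1}^L\alpha_i^{-\lambda_i}\;Q^{-\omega},
\qquad \lambda_i=D-\sum_{a\in i}\nu_a .
\label{kernel}
\end{equation}
We have only made a real change of variables, so Eq.~(\ref{main}) holds whenever the integral in Eq.~(\ref{param}) converges absolutely. In case (b) with positive indices, this is so for sufficiently small ${\rm Re}\,D$, and other values are reached by analytic continuation. The sign of ${\rm Im}\,\Phi$ is preserved pointwise, so no analysis of normal or anomalous thresholds is needed.

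Numerators can also be inserted directly. Let $\cN$ be homogeneous of degree $M_i$ in $q_i$. Rescaling $q_i\to q_i/\alpha_i$ turns the bracket in Eq.~(\ref{tensor}) into
\begin{equation}
\prod_i\alpha_i^{-M_i}\;
\Big[\Big(-\frac14\sum_{i,j}G_{ij}\,\partial_{q_i}\!\cdot\partial_{q_j}\Big)^{k}\cN\Big]_{q=-Gb}.
\end{equation}
The new bracket is a polynomial in $\xi$. A tensor integral thus involves the same kernels, with $\lambda_i\to\lambda_i+M_i$, $\omega\to\omega-k$ and raised $\nu_e$.

\subsection{The one-loop kernel}

We write the one-loop $N$-point integral in $d$ dimensions as
\begin{equation}
\cJ^{(N)}(d;\kappa\,|\,C)=\Gamma\Big(|\kappa|-\frac d2\Big)
\int\prod_{b=1}^N\frac{\dd y_b\,y_b^{\kappa_b-1}}{\Gamma(\kappa_b)}\;
\delta\Big(1-\sum_by_b\Big)\,(y^TCy)^{d/2-|\kappa|},
\end{equation}
where $|\kappa|=\sum_b\kappa_b$. Its squared masses are $C_{bb}$, and its momentum invariants, treated as independent, are $C_{bb}+C_{cc}-2C_{bc}$. In the notation of Ref.~\cite{ABD}, it equals $(-1)^{|\kappa|}J^{(N)}/({\rm i}\pi^{d/2})$.

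For $d=|\kappa|$ it is called a star integral, and we denote it by $\cS(\kappa\,|\,C)$. Its integrand is then projectively invariant, so the delta function may be restricted to any non-empty subset of the $y_b$.

Each factor $\alpha_i^{-\lambda_i}$ in Eq.~(\ref{kernel}) can be traded for one more line. For ${\rm Re}\,\lambda>0$ and ${\rm Re}\,w>0$, Euler's beta integral gives
\begin{equation}
\alpha^{-\lambda}\,\Gamma(w)\,Q^{-w}
=\int_0^\infty\frac{\dd\zeta\,\zeta^{\lambda-1}}{\Gamma(\lambda)}\;
\Gamma(w+\lambda)\,(Q+\zeta\alpha)^{-w-\lambda}.
\label{aux}
\end{equation}
The new denominator is again a quadratic form. Every inner line borders two faces, so $2\omega=\sum_e\nu_e-\sum_i\lambda_i$. Applying Eq.~(\ref{aux}) to all faces, we get
\begin{equation}
K(\rho)=\cJ^{(n+L)}\!\left(d;\ \nu_e,\lambda_i\ \Bigg|\
\begin{pmatrix}Y&\frac12V^T\\[1mm] \frac12V&0\end{pmatrix}\right),
\qquad d=\sum_e\nu_e+\sum_i\lambda_i=LD-2\sum_g\nu_g .
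\label{kernelJ}
\end{equation}
The kernel is a star integral made of the $n$ perimeter lines and one massless auxiliary line per face. For other values of $\lambda_i$, Eq.~(\ref{kernel}) provides its analytic continuation.

A face with $\lambda_i=0$ needs no auxiliary line. If only $\lambda_1$ is non-zero, the substitution $y_e=V_{1e}\xi_e$ removes the last one as well:
\begin{equation}
K=\prod_eV_{1e}^{-\nu_e}\;\cJ^{(n)}\Big(d;\nu_e\,\Big|\,\frac{Y_{ef}}{V_{1e}V_{1f}}\Big).
\label{onelambda}
\end{equation}

\subsection{The $\ep$ expansion and recurrence relations}

For $D=4-2\ep$ the indices $\lambda_i$ are not integers. We now show that each order in $\ep$ nevertheless involves only integer indices.

The poles are separated by a result of Panzer~\cite{Panzer} and of von Manteuffel, Panzer and Schabinger~\cite{MPS}. In case (a), a scalar integral with positive integer indices is a finite linear combination of quasi-finite integrals, with coefficients rational in $\ep$ and polynomial in the invariants. These belong to the same graph and have raised indices and dimensions $D_0-2\ep$ with even $D_0$. Their parametric integrals (\ref{param}), without the factor $\Gamma(\omega)$, converge absolutely near $\ep=0$.

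The same decomposition holds in case (b). For fixed real momenta it is valid for large real masses, which belong to case (a). It then continues analytically to ${\rm Im}\,m_a^2<0$, where the conditions for convergence are unchanged.

Write $\omega=\omega_0+L\ep$. We can also arrange that $\omega_0>0$. To do so, multiply the integrand by $1={\cal F}/({\cal U}\Phi)$ and expand ${\cal F}$ into monomials. This raises $D_0$ by two and $\omega_0$ by one, at the price of a factor $1/\omega$. Each monomial of ${\cal F}$ is bounded by a constant times $|{\cal U}\Phi|$, so convergence is preserved. None of these steps changes $E$, which is why we needed Eq.~(\ref{main}) for general indices and dimension.

Consider one of the resulting integrals, with $\lambda_i=\lambda_i^0-2\ep$ and integer $\lambda_i^0$. For $Q>0$ we have
\begin{equation}
e^{L\gamma_E\ep}\prod_i\alpha_i^{2\ep}\;\Gamma(\omega)\,Q^{-\omega}
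=2\int_0^\infty\dd t\;t^{2\omega_0-1}e^{-t^2Q}
\exp\Big\{2\ep\sum_i\Big[\ln(t\alpha_i)+\frac{\gamma_E}{2}\Big]\Big\},
\label{gauss}
\end{equation}
where $e^{L\gamma_E\ep}$ is the usual normalization factor.

The logarithms can themselves be written as Gaussian integrals. The limit $\delta\to0$ of $\frac12\Gamma(\delta/2)-\Gamma(\delta)\beta^{-\delta}$ gives the Frullani-type formula
\begin{equation}
\ln\beta+\frac{\gamma_E}{2}=\int_0^\infty\frac{\dd z}{z}\big(e^{-z^2}-e^{-z\beta}\big)
=\int_0^\infty\!\dd z\,(\beta-z)\int_0^1\!\dd\tau\;e^{-z[\tau\beta+(1-\tau)z]}.
\label{frullani}
\end{equation}
We put $u=\tau z$ and $v=(1-\tau)z$, and write the Jacobian $1/(u+v)$ as $\int_0^\infty\dd s\,e^{-s(u+v)}$. Then
\begin{equation}
\ln\beta+\frac{\gamma_E}{2}
=\int_0^\infty\!\dd u\,\dd v\,\dd s\;(\beta-u-v)\,e^{-u\beta-(v+s)(u+v)} .
\label{log}
\end{equation}
For $\beta=t\alpha_i$, the exponent is a homogeneous quadratic form in $(t\xi,u,v,s)$.

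We expand Eq.~(\ref{gauss}) in $\ep$ and use Eq.~(\ref{log}) for each logarithm. After rescaling $u$, $v$ and $s$ by $t$, the integral over $t$ is a gamma function. We obtain
\begin{equation}
e^{L\gamma_E\ep}K=\sum_{k\ge0}\frac{(2\ep)^k}{k!}\sum_{i_1,\ldots,i_k=1}^LK_{i_1\ldots i_k},
\label{Kexp}
\end{equation}
\begin{eqnarray}
K_{i_1\ldots i_k}&=&\Gamma(\omega_0+2k)\int\prod_e\frac{\dd\xi_e\,\xi_e^{\nu_e-1}}{\Gamma(\nu_e)}\;
\delta\Big(1-\sum_e\xi_e\Big)\prod_i\alpha_i^{-\lambda_i^0}\nonumber\\
&&\times\int_0^\infty
\frac{\prod_{l=1}^k\dd u_l\,\dd v_l\,\dd s_l\;(\alpha_{i_l}-u_l-v_l)}
{\Big\{Q+\sum_{l=1}^k\big[u_l\alpha_{i_l}+(v_l+s_l)(u_l+v_l)\big]\Big\}^{\omega_0+2k}} .
\label{Kk}
\end{eqnarray}
Appendix~B shows that these integrals converge absolutely, also term by term in the numerator, and that Eq.~(\ref{Kexp}) holds in case (b).

In Eq.~(\ref{Kk}), each face with $\lambda_i^0>0$ is converted into a line by Eq.~(\ref{aux}). Each face with $\lambda_i^0\le0$ contributes a polynomial in $\xi$. Expanding the numerator into monomials, we obtain star integrals with positive integer indices and at most $n+L+3k$ lines. Their dimension is
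\[
d_k=\sum_e\nu_e+\sum_i|\lambda_i^0|+4k ,
\]
which is even because $\sum_e\nu_e-\sum_i\lambda_i^0=2\omega_0$.

The only other dependence on $\ep$ in Eq.~(\ref{main}) is the factor $(\det R)^{\ep}$. Absolute convergence near $\ep=0$ allows us to expand under the integral over $\rho$. Together with Eq.~(\ref{tensor}), this gives our second result. In cases (a) and (b), for positive integer indices and any numerator, every Laurent coefficient has the form
\begin{equation}
\big[\ep^{\,m}\big]\,e^{L\gamma_E\ep}I[\cN]
=\int_{\cD}\dd^E\rho\;\sum_{\sigma}c_\sigma(\rho)\,
(\ln\det R)^{j_\sigma}\;\cS\big(\kappa_\sigma\,|\,C_\sigma(\rho)\big).
\label{laurent}
\end{equation}
The sum is finite and the integral converges absolutely. The $c_\sigma$ and the entries of $C_\sigma$ are rational in $\rho$, and the $j_\sigma$ are non-negative integers. All indices are positive integers, and $|\kappa_\sigma|$ is even.

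The star integrals are reduced by one-loop recurrence relations of the usual type~\cite{FJT}. Integrating by parts in the Gaussian form $\cS=2\int\prod_b[\dd y_b\,y_b^{\kappa_b-1}/\Gamma(\kappa_b)]\,e^{-y^TCy}$, we find
\begin{equation}
2\sum_cC_{bc}\,\kappa_c\;{\bf c}^+\cS={\bf b}^-\cS .
\label{rec}
\end{equation}
Here ${\bf b}^\pm$ shifts $\kappa_b$ by $\pm1$, a zero index removes the line, and $\cS=2$ when no line is left. If the principal minors of $C$ are non-zero, solving Eq.~(\ref{rec}) lowers $|\kappa|$ in steps of two. The process ends with $2p$-gons with unit indices in $2p$ dimensions. These are known to be multiple polylogarithms of algebraic arguments, multiplied by algebraic functions~\cite{Rudenko,RSVV}.

If some minors vanish, we first replace $C$ by $C+\delta\,C'$, with a generic matrix $C'$ of positive entries. The original integral is recovered as $\delta\to0^+$ by dominated convergence, and such limits stay within the same class of functions (see, e.g., Ref.~\cite{Thesis}). The integrand of Eq.~(\ref{laurent}) is therefore polylogarithmic at every order in $\ep$. Higher orders of ordinary one-loop integrals have recently been treated by a different method in Ref.~\cite{Mork}.

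\section{Analytical Examples}

Suppose that the inner lines connect the faces in a tree, so that $E=L-1$. This covers ladders and the traintrack networks of Ref.~\cite{MvH}. It is then more convenient to normalize $A$ by $G_{ii}=1$ instead of $R_{ii}=1$. Appendix~A shows that the domain becomes the unit cube:
\begin{equation}
I=2^{L-1}\int_0^1\prod_g\frac{\dd r_g\;r_g^{\nu_g-1}(1-r_g^2)^{D/2-\nu_g-1}}{\Gamma(\nu_g)}\;K .
\label{tree}
\end{equation}
The kernel is given by the same formulae as before, with
\begin{equation}
G_{ij}=\prod_{g\ {\rm on\ the\ path\ from}\ i\ {\rm to}\ j}r_g,\qquad
\rho_g=\frac{r_g}{1-r_g^2}.
\label{treeG}
\end{equation}

Take $D=4$ and unit indices, and let every face have four lines. Then all $\lambda_i$ vanish, the weight in Eq.~(\ref{tree}) equals one, and
\begin{equation}
I=2^{L-1}\int_0^1\dd^{L-1}r\;\;\cJ^{(2L+2)}\big(2L+2;1,\ldots,1\,\big|\,Y(r)\big).
\end{equation}
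This extends the relations of Refs.~\cite{PSV,NPSV} to any such tree with arbitrary masses on all lines.

For a planar two-loop diagram, let the central line have mass $m_0$ and index $\nu_0$. There is one variable $r$, and
\begin{equation}
\alpha_1=S_1+rS_2,\qquad\alpha_2=rS_1+S_2,\qquad
Q=Q_{11}+2r\,Q_{12}+Q_{22}+\frac{r\,m_0^2}{1-r^2}\,\alpha_1\alpha_2 ,
\end{equation}
where $Q_{ij}=\sum_{e\in i,\,f\in j}Y^{(0)}_{ef}\xi_e\xi_f$. For instance, the five-line self-energy $U^{(2)}$ studied in Refs.~\cite{BB,ABD} becomes, exactly in $\ep$,
\begin{equation}
U^{(2)}=-2e^{2\gamma_E\ep}\,\Gamma(1+2\ep)\int_0^1\frac{\dd r}{(1-r^2)^{\ep}}
\int\frac{\dd^4\xi\;\delta(1-\sum_e\xi_e)}{(\alpha_1\alpha_2)^{1-2\ep}\,Q^{1+2\ep}} .
\end{equation}

The two-loop formula admits three simple checks.
\begin{enumerate}
\item As $\nu_0\to0$, the weight $r^{\nu_0-1}/\Gamma(\nu_0)$ localizes at $r=0$. In Gaussian form, $2K$ then factorizes into the two one-loop integrals, as it must.
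\item For $m_0=0$ and $\nu_0=D/2-\delta$, the endpoint $r=1$ produces the pole $1/[\delta\,\Gamma(D/2)]$ times the one-loop perimeter integral. This is the infrared pole of the central line.
\item Consider the vacuum diagram in $D=3$ with two massless perimeter lines of unit index, and with $m_0=1$ and $\nu_0=3$. Here $\lambda_1=\lambda_2=-1$ and $\omega=2$, so that
\[
K=\frac{(1-r^2)^2}{r^2}\int_0^1\frac{\dd\xi_1}{\alpha_1\alpha_2}
=-\frac{2(1-r^2)\ln r}{r^2},\qquad
I=-2\int_0^1\frac{\ln r\;\dd r}{(1-r^2)^{3/2}}=\pi .
\]
Direct integration in momentum space gives $\Gamma^3(\frac12)/[\Gamma(3)\Gamma(\frac32)]=\pi$.
\end{enumerate}

Legs on inner lines are also allowed. The crossed two-loop vertex has two inner lines and two faces with four lines each. For $D=4$ and unit indices, Eq.~(\ref{main}) gives
\begin{equation}
I=2\int\limits_{\rho_{1,2}>0,\ \rho_1+\rho_2<1}
\frac{\dd\rho_1\,\dd\rho_2}{[1-(\rho_1+\rho_2)^2]^3}\;D_0\big[Y(\rho)\big],
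\end{equation}
where $D_0$ is the ordinary four-dimensional box with the Cayley matrix of Eq.~(\ref{Q}). One box thus replaces the six simplices into which the inner domain is split in Ref.~\cite{GPSZ}. By Eq.~(\ref{onelambda}), the crossed double box is likewise a double integral of one four-dimensional pentagon.

\section{Roadmap to multi-loop calculations}

A calculation proceeds as follows. One draws the graph with its longest face outside and reads off $R$. Tensor integrals are converted into scalar ones by Eq.~(\ref{tensor}), and divergent integrals into quasi-finite ones. The kernels are expanded by Eq.~(\ref{Kexp}) and reduced by Eq.~(\ref{rec}). What remains is an integral over $\cD$.

To compare with the branch representation, consider a planar diagram with $L\ge2$. Inner lines between the same two faces carry the same momentum, so they can be merged by partial fractioning. After that, $E$ is the number of pairs of adjacent bounded faces. If $L_p$ faces touch the perimeter, there are $N_b=E+L_p$ branches. We have $L_p\ge2$, because a face bounded by the whole perimeter would be the only bounded face. Hence
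\begin{equation}
E=(N_b-1)-(L_p-1)<N_b-1 .
\end{equation}
When all faces touch the perimeter, their adjacency graph is outerplanar and $E\le2L-3$. Table~\ref{tab} lists the main cases.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Planar diagram & Ref.~\cite{ABD} & Ref.~\cite{HHM} & This work\\
\hline\hline
Two loops, $j\ge1$ legs on the sub-loop & $j+1$ & $2$ & $1$\\
Three-loop ladder & -- & $4$ & $2$\\
Three loops, general & -- & $\le5$ & $\le3$\\
$L$-loop ladder & -- & $2L-2$ & $L-1$\\
$L$ loops, all faces touching the perimeter & -- & $\le3L-4$ & $\le2L-3$\\
\hline
\end{tabular}
\caption{Number of integrations left over one-loop or one-loop-like integrals. The last column holds for any masses, number of legs, tensor rank and order in $\ep$.}
\label{tab}
\end{table}

The $L$-loop ladder contains the banana graph as a sub-topology, and the banana is associated with a Calabi-Yau variety of dimension $L-1$~\cite{Bonisch}. We therefore do not expect a polylogarithmic kernel with fewer than $L-1$ integrations for ladders. We have not proved such a lower bound.

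The method has the following limitations.
\begin{itemize}
\item Graphs that remain non-planar without their legs, which first occur at four loops, are not covered.
\item Each leg attached to an inner line adds one integration. With many such legs, the branch representation can be shorter.
\item For real masses in the physical region, the limit ${\rm Im}\,m_a^2\to0^-$ is to be taken after the integration over $\rho$. Dimensionally regularized infrared poles are covered in the Euclidean region, from which the result must be continued.
\item The kernels can have more lines and higher dimensions than those in present one-loop libraries. We have made no numerical implementation and make no claim about computation time.
\end{itemize}

\section{Conclusion}

We have shown that the entire perimeter of a planar diagram can be absorbed into one one-loop integral. Rescaling the loop matrix makes the Feynman denominator quadratic in the perimeter parameters. The inner lines then act only by deforming the Cayley matrix, and each of them costs one integration. The representation is exact in the dimension and holds at any loop order. Its expansion in $\ep$ requires nothing beyond integer-dimensional one-loop integrals.

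At two loops, this replaces the $j+1$ parameters of the recurrence-dispersive scheme by one, at every order in $\ep$. At higher loops, it lowers the count of the branch representation for every planar diagram. The natural next step is a numerical implementation of the hexagon and octagon kernels with complex masses.

\section*{Appendix A: Faces connected in a tree}

Choose a root face $0$. Every other face $i$ has a parent $\pi(i)$, and we label the inner line between them by $i$ as well. Completing squares from the leaves to the root, we can write
\begin{equation}
\sum_{i,j}A_{ij}y_iy_j=w_0y_0^2+\sum_{i\ne0}w_i\,(y_i-c_iy_{\pi(i)})^2 .
\end{equation}
This identifies the cone of Sec.~II~B with the set where all $w_i>0$ and all $c_i>0$. The parameter of inner line $i$ is $x_i=w_ic_i$, and $A_{ii}=w_i+\sum_{\pi(j)=i}x_j^2/w_j$. The second relation is triangular in the $w_i$. The Jacobian from $(w,c)$ to $(A_{ii},x_g)$ is therefore $\prod_{i\ne0}w_i$.

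Now put
\begin{equation}
w_0=\alpha_0^2,\qquad w_i=\frac{\alpha_i^2}{1-r_i^2},\qquad c_i=\frac{r_i\,\alpha_{\pi(i)}}{\alpha_i}.
\end{equation}
Starting from the root, the relation $w_ic_i^2=\alpha_{\pi(i)}^2r_i^2/(1-r_i^2)$ determines $r_i\in(0,1)$, and then $w_i$ determines $\alpha_i>0$. The map is thus one-to-one. Its Jacobian is block triangular. The root contributes $2\alpha_0$, and face $i\ne0$ contributes
\[
\frac{\partial(w_i,c_i)}{\partial(\alpha_i,r_i)}=\frac{2\alpha_{\pi(i)}}{(1-r_i^2)^2}.
\]
Multiplying all factors, we get
\begin{equation}
\prod_i\dd A_{ii}\prod_g\dd x_g
=2^L\prod_i\alpha_i^{1+E_i}\prod_g(1-r_g^2)^{-3}\;\dd^L\alpha\;\dd^{L-1}r .
\label{jactree}
\end{equation}

Equation~(\ref{rescale}) now holds with $\rho_g=r_g/(1-r_g^2)$ and
\[
z^TRz=z_0^2+\sum_{i\ne0}\frac{(z_i-r_iz_{\pi(i)})^2}{1-r_i^2}.
\]
Hence $\det R=\prod_g(1-r_g^2)^{-1}$. Moreover, $R^{-1}$ is the covariance matrix of the variables $z_0=\eta_0$, $z_i=r_iz_{\pi(i)}+\sqrt{1-r_i^2}\,\eta_i$, where the $\eta_i$ are independent with unit variance. This gives the matrix $G$ of Eq.~(\ref{treeG}), whose entries are positive.

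The steps from Eq.~(\ref{xi}) onwards use only Eq.~(\ref{rescale}), the Jacobian and the positivity of $G$. They therefore apply here with Eq.~(\ref{jactree}) in place of Eq.~(\ref{jac}). The power of $1-r_g^2$ is $-3+(D/2+1)-(\nu_g-1)=D/2-\nu_g-1$, which proves Eq.~(\ref{tree}).

\section*{Appendix B: Convergence of the expanded kernels}

Let $\Lambda(\beta)$ be the integral (\ref{log}) with $\beta-u-v$ replaced by $\beta+u+v$. In the variables of Eq.~(\ref{frullani}),
\[
\Lambda(\beta)=\int_0^\infty\dd z\,(\beta+z)\int_0^1\dd\tau\;e^{-z[\tau\beta+(1-\tau)z]} .
\]
Outside the interval $\beta/2<z<2\beta$ we have $\beta+z\le3|\beta-z|$. That region contributes at most
\[
3\int_0^\infty\frac{\dd z}{z}\,\big|e^{-z^2}-e^{-z\beta}\big|
\le3\int_0^\infty\frac{\dd z}{z}\,\big|e^{-z^2}-e^{-z}\big|+3\,|\ln\beta| .
\]
Inside the interval, the exponential is at most $e^{-\beta^2/4}$, and the contribution is at most $\frac92\beta^2e^{-\beta^2/4}$. Hence $\Lambda(\beta)\le c\,(1+|\ln\beta|)$.

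Fix $\rho$ and let $Q>0$. In Eq.~(\ref{Kk}), replace each $\alpha_{i_l}-u_l-v_l$ by $\alpha_{i_l}+u_l+v_l$. The integral over $u_l$, $v_l$ and $s_l$, including the factor $\Gamma(\omega_0+2k)$, then equals
\[
2\int_0^\infty\dd t\;t^{2\omega_0-1}e^{-t^2Q}\prod_{l=1}^k\Lambda(t\alpha_{i_l})
\le c'\,Q^{-\omega_0}\,(1+|\ln Q|)^k .
\]
Here we used $\omega_0>0$ and the two-sided bounds on the $\alpha_i$ on the simplex.

The original integral converges absolutely for small $\ep$ of either sign. By Fubini's theorem, the right-hand side above is therefore integrable against $\prod_e\xi_e^{\nu_e-1}$ for almost every $\rho$. This justifies the changes of the order of integration in case (a). It also shows that every monomial of the numerator in Eq.~(\ref{Kk}) gives a convergent integral.

In case (b), ${\rm Im}\,Q=\sum_ax_a\,{\rm Im}\,m_a^2$ is negative and bounded away from zero on the closed simplex. It follows that $|Q+y|\ge c''(1+y)$ for all $y\ge0$, so the estimate for $Q=1$ applies. At fixed $\xi$, the identity between the coefficients of $\ep^k$ derived from Eq.~(\ref{gauss}) is analytic in $Q$ away from the negative real axis. It therefore extends from $Q>0$ to ${\rm Im}\,Q<0$, and Eq.~(\ref{Kexp}) holds in case (b) as well.

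\end{document}
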